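\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[body={16cm,23cm}]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Lb}{\mathbf{L}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ob}{\mathbf{b}}
\newcommand{\od}{\mathbf{b}^{\dagger}}
\newcommand{\oh}{\mathbf{h}}
\newcommand{\og}{\mathbf{g}}
\newcommand{\half}{\tfrac12}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{\bf Baxter Q-Operators and the Chain of Length Zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
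\noindent
Bazhanov, Frassek, {\L}ukowski, Meneghelli and Staudacher constructed the
$\Q$-operators of the twisted $\gl(n)$ spin chain as oscillator traces, and
expressed all transfer matrices of their hierarchy as products or determinants
of $n$ elementary ones. We give a short proof of this result. Cyclicity of the
trace yields a linear recursion in the length of the chain which does not
involve the auxiliary representation, and a product of transfer matrices with
disjoint index sets obeys the same recursion as a single one. The functional
relations thus reduce to the chain with no sites, where they are character
formulae. The proof needs no factorization of $\Lb$-operators, no similarity
transformation, no BGG resolution and no intertwiner between auxiliary spaces.
\end{abstract}

\section{Introduction and Overview}
\label{sec:intro}

Since Baxter's work on the eight-vertex model \cite{Baxter}, many integrable
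models have been solved through functional relations among commuting
operators. The basic members of such a family are the $\Q$-operators, whose
eigenvalues vanish at the Bethe roots. Bazhanov, Lukyanov and Zamolodchikov
realized them as traces over oscillator modules \cite{BLZ}. For rational spin
chains this was done in \cite{BLMS} for $\gl(2)$, and by Bazhanov, Frassek,
{\L}ukowski, Meneghelli and Staudacher \cite{BFLMS} for $\gl(n)$. The purpose
of this note is a simpler proof of the main result of \cite{BFLMS}.

The model lives on $(\mathbb C^n)^{\otimes L}$ and has, for $L\ge2$, the
Hamiltonian
\begin{equation}\label{ham}
\mathbf H=2\sum_{l=1}^{L}\Big(1-\sum_{a,b=1}^n e^{(l)}_{ab}e^{(l+1)}_{ba}\Big),
\qquad e^{(L+1)}_{ab}=\frac{x_a}{x_b}\,e^{(1)}_{ab}.
\end{equation}
Here $e_{ab}$ are matrix units, and the twists $x_a=e^{i\Phi_a}$ are pairwise
distinct, with $x_a^z=e^{iz\Phi_a}$. We put $E_{ab}=\sum_l e_{ab}^{(l)}$. The
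eigenvalues $m_a$ of the $E_{aa}$ are the occupation numbers. For a subset
$I=\{a_1<\dots<a_p\}$ of $\{1,\dots,n\}$, with complement $\bar I$, write
\begin{equation}
x_I^z=\prod_{a\in I}x_a^z,\qquad
\Delta_{ab}=\Big(\frac{x_a}{x_b}\Big)^{1/2}-\Big(\frac{x_b}{x_a}\Big)^{1/2},
\qquad \Delta_I=\prod_{i<j}\Delta_{a_ia_j},\qquad
\Delta=\Delta_{\{1,\dots,n\}}.
\end{equation}
To $I$ and a $\gl(p)$-weight $\Lambda=(\lambda_1,\dots,\lambda_p)$ the paper
\cite{BFLMS} attaches transfer matrices $\X^+_I(z,\Lambda)$ and
$\X_I(z,\Lambda)$, whose definition is recalled in Section~\ref{sec:traces}.
They are traces over $p(n-p)$ oscillators and over, respectively, the Verma
module $\pi^+_\Lambda$ or the finite-dimensional irreducible module
$\pi_\Lambda$. In the first case $\Lambda$ is arbitrary, and in the second
$\lambda_j-\lambda_{j+1}\in\mathbb Z_{\ge0}$. For $p=n$ they are the usual
transfer matrices $\T^+_\Lambda$ and $\T_\Lambda$. The $2^n$ Baxter operators
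are $\Q_I(z)=\X_I(z,0)$, and $\Q_a=\Q_{\{a\}}$.

\medskip\noindent
\textbf{Main result} \cite{BFLMS}.
{\it Put $\lambda'_j=\lambda_j+\frac{p+1}{2}-j$. The following holds for all
$n$, $L$, $I$, $\Lambda$ and all pairwise distinct twists.
\begin{enumerate}[\upshape(i)]
\item The Verma transfer matrices factorize,
\begin{equation}\label{fact}
\Delta_I\,\X_I^+(z,\Lambda)=\Q_{a_1}(z+\lambda_1')\cdots\Q_{a_p}(z+\lambda_p').
\end{equation}
\item The finite-dimensional ones are determinants,
\begin{equation}\label{det}
\Delta_I\,\X_I(z,\Lambda)=
\det\big\Vert\,\Q_{a_i}(z+\lambda'_j)\,\big\Vert_{1\le i,j\le p}.
\end{equation}
\item All these operators commute with one another, with the $E_{aa}$ and with
$\mathbf H$. For fixed occupation numbers, $x_I^{-z}\Q_I(z)$ is a monic
polynomial in $z$ of degree $m_I=\sum_{a\in I}m_a$.
\item For distinct $a,b\notin I$ the Hirota equation holds,\footnote{The
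overall sign is the one dictated by \eqref{det}. It agrees with \cite{FKT} and
is opposite to the one printed in \cite{BFLMS}.}
\begin{equation}\label{hirota}
\Delta_{ab}\,\Q_{I\cup a\cup b}(z)\,\Q_I(z)=
\Q_{I\cup a}(z+\half)\,\Q_{I\cup b}(z-\half)-
\Q_{I\cup a}(z-\half)\,\Q_{I\cup b}(z+\half).
\end{equation}
\end{enumerate}}

Several routes to such relations are known. In \cite{BFLMS} a product of
$\Lb$-operators is disentangled by an explicit similarity transformation, and
a Holstein-Primakoff realization of $\gl(p)$ is recognized in the result. One
then follows the twists and the normalizations through this transformation to
get \eqref{fact}, and invokes the Bernstein-Gel'fand-Gel'fand (BGG) resolution
to get \eqref{det}. The later accounts \cite{FLMS,FKT} keep this plan.
Derkachov and Manashov \cite{DM} factorize the $R$-operator instead, and also
use the BGG resolution. The co-derivative method \cite{KV,KLT,AKLTZ} defines
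$\Q$-operators as residues of a generating function and rests on a bilinear
``master'' identity or on the Cherednik-Bazhanov-Reshetikhin formula. Tsuboi
has recently identified these residues with the oscillator traces
\cite{Tsuboi}. Finally, relations of this kind can be proved in a Grothendieck
ring by the theory of $q$-characters \cite{FH,FZ}.

Our starting point is that for $L=0$ one has $\Q_a(z)=x_a^z$. Then
\eqref{fact} is the character of a Verma module and \eqref{det} is Weyl's
character formula. We shall write down a linear map $\nabla_I$ that adds one
site to the chain, and show that
\begin{equation}\label{single}
\Delta_I\,\X_I=\nabla_I^L\big[\,x_I^z\,\Delta_I\ch W\,\big]
\end{equation}
for the transfer matrix built on a $\gl(p)$-module $W$. The same calculation
gives
\begin{equation}\label{mult}
\nabla_I^L[\varphi]\;\nabla_J^L[\psi]=\nabla_{I\cup J}^L[\varphi\psi],
\qquad I\cap J=\varnothing,
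\end{equation}
where $\varphi$ and $\psi$ are monomials in the twists labelled by $I$ and by
$J$. These two formulae carry both character identities to every $L$. The
calculation takes up Section~\ref{sec:rec}. It uses only the leading
coefficient and the diagonal entries of a product of two $\Lb$-operators.

Two ideas are borrowed. That of generating a chain from a character, one spin
at a time, is due to Kazakov and Vieira \cite{KV}, and was extended to subsets
$I$ in \cite{KLT}. For the full set, $\nabla_I$ plays the role of their
co-derivative restricted to diagonal twists. The device of evaluating a trace
by moving one operator around it is the one in Gaudin's proof of Wick's
theorem \cite{Gaudin} and in the computation of radial parts of trace
functions, see e.g.\ \cite{EV}. What we add is that this device closes into a
recursion for the degenerate $\Lb$-operators \emph{and for their products}.
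Weyl's character formula is the only substantial theorem that we quote.

\section{First Order Solutions of the Yang-Baxter Equation}
\label{sec:ybe}

Let $\mathbf R(z)=z+\mathbf P$, with $\mathbf P$ the permutation on
$\mathbb C^n\otimes\mathbb C^n$. For an $n\times n$ matrix $\LL(z)$ with
operator entries, the Yang-Baxter equation
$\mathbf R(z-w)\LL_1(z)\LL_2(w)=\LL_2(w)\LL_1(z)\mathbf R(z-w)$ reads
\begin{equation}\label{ybe}
(w-z)\,[\LL_{ij}(z),\LL_{kl}(w)]=\LL_{kj}(z)\LL_{il}(w)-\LL_{kj}(w)\LL_{il}(z).
\end{equation}
If the entries of one solution commute with those of another, their matrix
product is a solution, since $\mathbf R$ can be moved through the two factors
in turn.

Take $\LL(z)=zG+M$. The coefficient of $z^2$ in \eqref{ybe} says that the
entries of $G$ commute with all entries of $G$ and $M$. When this holds, the
two sides of \eqref{ybe} are $(w-z)$ times the two sides of
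\begin{equation}\label{comm}
[M_{ij},M_{kl}]=G_{il}M_{kj}-G_{kj}M_{il},
\qquad\text{that is,}\qquad
[M_{ij},M]=Me_{ji}G-Ge_{ji}M .
\end{equation}
Thus $zG+M$ is a solution if and only if $G$ is central in this sense and
\eqref{comm} holds.

For each ordered pair $(a,c)$ with $a\ne c$ introduce an independent
oscillator,
\begin{equation}
[\ob_{ca},\od_{ac}]=1,\qquad \oh_{ac}=\od_{ac}\ob_{ca}+\half .
\end{equation}
Let $\J_{ab}$, $a,b\in I$, commute with the oscillators and generate $\gl(p)$,
so that $[\J_{ab},\J_{cd}]=\delta_{bc}\J_{ad}-\delta_{ad}\J_{cb}$. With
undotted indices in $I$ and dotted ones in $\bar I$, the $\Lb$-operators of
\cite{BFLMS} are
\begin{equation}\label{lax}
\Lb_I(z)=\begin{pmatrix}
z\,\delta_{ab}+\J_{ba}-\sum_{\dot c}\big(\od_{a\dot c}\ob_{\dot cb}
 +\half\delta_{ab}\big)\quad&\od_{a\dot b}\\[2mm]
-\ob_{\dot ab}&\delta_{\dot a\dot b}
\end{pmatrix}=zP_I+M,\qquad P_I=\sum_{a\in I}e_{aa}.
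\end{equation}
Rows are labelled by $a,\dot a$ and columns by $b,\dot b$. In particular
$\Lb_\varnothing=1$. The bilinears $\sum_{\dot c}\od_{a\dot c}\ob_{\dot cb}$
obey the same relations as the $\J_{ab}$, and one reads off
\begin{align*}
[M_{ab},M_{cd}]&=\delta_{ad}M_{cb}-\delta_{cb}M_{ad},&
[M_{ab},M_{c\dot d}]&=-\delta_{cb}M_{a\dot d},\\
[M_{a\dot b},M_{\dot cd}]&=\delta_{ad}M_{\dot c\dot b},&
[M_{ab},M_{\dot cd}]&=\delta_{ad}M_{\dot cb}.
\end{align*}
Up to antisymmetry all other commutators vanish. This is \eqref{comm} with
$G=P_I$, so $\Lb_I(z)$ solves \eqref{ybe}.

\section{Traces and \texorpdfstring{$\Q$}{Q}-operators}
\label{sec:traces}

Let $W$ be $\pi^+_\Lambda$ or $\pi_\Lambda$, or any weight module of $\gl(p)$
with the same character $\ch W=\Tr_W\prod_{a\in I}x_a^{\J_{aa}}$ as one of
these. Represent the oscillator $(a,c)$ on the Fock space with
$\oh_{ac}=\frac12,\frac32,\dots$ if $a<c$, and on the one with
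$\oh_{ac}=-\frac12,-\frac32,\dots$ if $a>c$. The auxiliary space $V$ of
$\Lb_I$ is the tensor product of $W$ and the Fock spaces with $a\in I$,
$c\in\bar I$. It is graded by the eigenvalues $\mu\in\mathbb C^n$ of
\begin{equation}\label{cartan}
H^I_a=\J_{aa}-\sum_{c\in\bar I}\oh_{ac}\quad(a\in I),\qquad\qquad
H^I_c=\sum_{a\in I}\oh_{ac}\quad(c\in\bar I).
\end{equation}
The entry $(\Lb_I)_{ij}$ has weight $\eps_j-\eps_i$, where $\eps_i$ is the
standard basis of $\mathbb C^n$. Note also that $\Lb_I(z)_{aa}=z+H_a^I$ for
$a\in I$.

The weight spaces $V_\mu$ are finite-dimensional, and all weights descend from
a single one by sums of roots $\eps_a-\eps_b$ with $a<b$. For a polynomial $A$
in the generators and oscillators, the twisted trace
\begin{equation}
\av{A}=\sum_\mu x^\mu\,\Tr_{V_\mu}A,\qquad x^\mu=x_1^{\mu_1}\cdots x_n^{\mu_n},
\end{equation}
to which only the weight zero part of $A$ contributes, is therefore a monomial
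times a power series in $x_2/x_1,\dots,x_n/x_{n-1}$. For the moment we treat
the $x_a$ as independent formal variables and work with finite sums of such
series. In this ring the $\Delta_{ab}$ are invertible, and
$\partial_a=x_a\,\partial/\partial x_a$ acts as a derivation.

We need two properties of the trace. If $B$ has weight $\eps_j-\eps_i$ with
$i\neq j$, then
\begin{equation}\label{rules}
\av{H^I_kA}=\partial_k\av{A},\qquad\qquad
\av{BA}=\kappa_{ij}\,\av{[B,A]},\qquad \kappa_{ij}=\frac{x_j}{x_j-x_i}.
\end{equation}
The first is clear. For the second, the trace of $BA$ on
$V_{\mu+\eps_j-\eps_i}$ equals the trace of $AB$ on $V_\mu$. Hence
$\av{AB}=(x_i/x_j)\av{BA}$, which is the claim.

The oscillator $(a,c)$ contributes the geometric series $1/\Delta_{\{a,c\}}$
to $\av1$, so all oscillators together contribute
$\Delta_I\Delta_{\bar I}/\Delta$. Dividing by this factor gives the transfer
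matrices of \cite{BFLMS},\footnote{Either Fock space is allowed in
\cite{BFLMS}. The normalized trace does not depend on the choice, because the
second rule in \eqref{rules}, with $B=\ob$ or $\od$, evaluates it by induction
on the degree.}
\begin{equation}\label{Xdef}
\X_I(z,W)=x_I^z\,\frac{\Delta}{\Delta_I\Delta_{\bar I}}\,
\big\langle\,\Lb_I(z)^{\otimes L}\,\big\rangle .
\end{equation}
The tensor product refers to the sites, which we number from right to left,
and the entries are multiplied in $V$. By definition
$\X^+_I(z,\Lambda)=\X_I(z,\pi^+_\Lambda)$ and
$\X_I(z,\Lambda)=\X_I(z,\pi_\Lambda)$. For $L=0$ formula \eqref{Xdef} gives
$x_I^z\ch W$.

\section{Recursion in the Length of the Chain}
\label{sec:rec}

Let $Y$ be an operator on $L$ sites whose entries depend on the twists. Define
an operator $\nabla_IY=\sum_{i,j}e_{ij}\otimes(\nabla_IY)_{ij}$ on $L+1$ sites
by
\begin{equation}\label{nabla}
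(\nabla_IY)_{ij}=\begin{cases}
\kappa_{ij}\,\big(\theta_i\,YE_{ji}-\theta_j\,E_{ji}Y\big),& i\ne j,\\[1mm]
\Delta\,\partial_i\big(\Delta^{-1}Y\big),& i=j\in I,\\[1mm]
Y,& i=j\notin I,
\end{cases}
\end{equation}
where $\theta_i=1$ for $i\in I$ and $\theta_i=0$ otherwise. For $L=0$ the
operator $Y$ is a scalar and $E_{ji}=0$.

Let $I$ and $J$ be disjoint, possibly empty, sets with modules $W$ and $W'$.
We claim that for all $u,v\in\mathbb C$
\begin{equation}\label{key}
\Delta_I\X_I(u,W)\;\Delta_J\X_J(v,W')=
\nabla_{I\cup J}^L\big[\,x_I^u\Delta_I\ch W\cdot x_J^v\Delta_J\ch W'\,\big].
\end{equation}
This is true for $L=0$. We must show that passing from $L$ to $L+1$ applies
$\nabla_{I\cup J}$ to the left hand side.

From now on in this section $a\in I$, $b\in J$ and
$c\in K=\overline{I\cup J}$. The operators $\Lb_I$ and $\Lb_J$ contain
different oscillators, so their entries commute. On the tensor product of the
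two auxiliary spaces the rules \eqref{rules} hold with $H_k=H_k^I+H_k^J$. The
left hand side of \eqref{key} equals $f\av{\MM}$, where
\begin{equation}\label{LMf}
\LL=\Lb_I(u)\,\Lb_J(v),\qquad \MM=\LL^{\otimes L},\qquad
f=\frac{x_I^u\,x_J^v\,\Delta^2}{\Delta_{\bar I}\,\Delta_{\bar J}}
=\Delta\,\frac{x_I^u\,x_J^v}{\Delta_K}\prod_{a,b}\Delta_{\{a,b\}} .
\end{equation}
For length $L+1$ its blocks are $f\av{\LL_{ij}\MM}$. We compare them with
\eqref{nabla}.

\medskip\noindent\emph{Off-diagonal blocks.}
Since $P_IP_J=0$, the solution $\Lb_I(u+z)\Lb_J(v+z)$ of \eqref{ybe} has the
form $zG+\LL$, and \eqref{lax} gives
\begin{equation}\label{G}
G=P_I\,\Lb_J(v)+\Lb_I(u)\,P_J=P_{I\cup J}+\sum_{a,b}\og_{ab}\,e_{ab},
\qquad \og_{ab}=\od_{ab}-\ob_{ab}.
\end{equation}
By Section~\ref{sec:ybe} the $\og_{ab}$ commute with the entries of $\LL$, and
$[\LL_{ij},\LL]=\LL e_{ji}G-Ge_{ji}\LL$. As $\og_{ab}$ has weight
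$\eps_b-\eps_a$, the second rule in \eqref{rules} gives $\av{\og_{ab}A}=0$ for
every polynomial $A$ in the entries of $\LL$. So when $[\LL_{ij},\MM]$ is
expanded by the Leibniz rule, $G$ may be replaced by $P_{I\cup J}$ under the
trace. For $i\ne j$ we obtain
\begin{equation}
\av{\LL_{ij}\MM}=\kappa_{ij}\av{[\LL_{ij},\MM]}
=\kappa_{ij}\big(\theta_i\av{\MM}E_{ji}-\theta_jE_{ji}\av{\MM}\big),
\end{equation}
with $\theta$ the indicator of $I\cup J$. This is the first line of
\eqref{nabla}.

\medskip\noindent\emph{Diagonal blocks.}
From \eqref{lax} we have $\LL_{cc}=1$, which gives the third line of
\eqref{nabla}. To write the other diagonal entries we use
$H^J_a=\sum_b(\ob_{ab}\od_{ba}-\half)$ and
$H^I_b=\sum_a(\od_{ab}\ob_{ba}+\half)$:
\begin{equation}\label{diag}
\begin{aligned}
\LL_{aa}&=u+H^I_a+\sum_b\od_{ab}\od_{ba}
 &&=u+H_a+\sum_b\big(\og_{ab}\od_{ba}+\half\big),\\
\LL_{bb}&=v+H^J_b+\sum_a\ob_{ba}\ob_{ab}
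 &&=v+H_b-\sum_a\big(\og_{ab}\ob_{ba}+\half\big).
\end{aligned}
\end{equation}
Now $[\og_{ab},\od_{ba}]=[\og_{ab},\ob_{ba}]=-1$ and $[\og_{ab},\MM]=0$, so
\eqref{rules} gives
\begin{equation}
\av{\og_{ab}\od_{ba}\MM}=\av{\og_{ab}\ob_{ba}\MM}=-\kappa_{ab}\av{\MM}.
\end{equation}
Under the trace each bracket in \eqref{diag} therefore becomes the scalar
\begin{equation}
\half-\kappa_{ab}=\frac{x_a+x_b}{2(x_a-x_b)}
=\partial_a\log\Delta_{\{a,b\}}=-\partial_b\log\Delta_{\{a,b\}},
\end{equation}
while $H_i$ becomes $\partial_i$. Comparing with the last expression for $f$
in \eqref{LMf}, we find for $i\in I\cup J$
\begin{equation}
f\av{\LL_{ii}\MM}
=f\Big(\partial_i\av{\MM}+\av{\MM}\,\partial_i\log\frac f\Delta\Big)
=\Delta\,\partial_i\big(\Delta^{-1}f\av{\MM}\big).
\end{equation}
This is the second line of \eqref{nabla}, and \eqref{key} is proved.

\section{Functional Relations}
\label{sec:func}

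The case $J=\varnothing$ of \eqref{key} is \eqref{single}. Put
$z_j=z+\lambda'_j$. The Verma character
$\ch\pi^+_\Lambda=\prod_jx_{a_j}^{\lambda_j}\prod_{i<j}(1-x_{a_j}/x_{a_i})^{-1}$
and Weyl's character formula state that
\begin{equation}\label{chars}
x_I^z\Delta_I\ch\pi^+_\Lambda=x_{a_1}^{z_1}\cdots x_{a_p}^{z_p},\qquad
x_I^z\Delta_I\ch\pi_\Lambda=\det\big\Vert x_{a_i}^{z_j}\big\Vert .
\end{equation}
By \eqref{nabla}, the entries of $\nabla_I^L[x^\mu]$ are $x^\mu$ times
polynomials in $\mu$ and the $\kappa_{ij}$. Hence the series \eqref{Xdef}
converge for $|x_1|>\dots>|x_n|$ and continue analytically to all pairwise
distinct twists. This continuation is what the traces mean for real $\Phi_a$,
and our formal identities remain valid for it.

Every monomial in $x_{a_1},\dots,x_{a_p}$, with complex exponents, occurs in
the first formula of \eqref{chars}. So \eqref{key} for two Verma modules is
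\eqref{mult}. Since $\Q_a(z)=\nabla_{\{a\}}^L[x_a^z]$, repeated use of
\eqref{mult} gives
\begin{equation}\label{mono}
\nabla^L_I\big[x_{a_1}^{z_1}\cdots x_{a_p}^{z_p}\big]
=\Q_{a_1}(z_1)\cdots\Q_{a_p}(z_p),
\end{equation}
with the factors in any order. In particular $\Q_a(z)$ and $\Q_b(w)$ commute
for $a\ne b$, so the determinant in \eqref{det} is unambiguous. Applying the
linear map $\nabla_I^L$ to the two formulae \eqref{chars} now gives
\eqref{fact} and \eqref{det}. This proves (i) and (ii).

We turn to (iii). The entry $\prod_l\Lb_I(z)_{i_lj_l}$ of the monodromy has
weight $\sum_l(\eps_{j_l}-\eps_{i_l})$. Its trace vanishes unless the states
$(i_l)$ and $(j_l)$ have the same occupation numbers, so $\X_I$ commutes with
the $E_{aa}$. Fix these numbers. The variable $z$ occurs only in the factors
with $i_l=j_l\in I$, and there are at most $m_I$ of them. If there are exactly
$m_I$, all other factors have both indices in $\bar I$ and equal
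$\delta_{i_lj_l}$. Therefore
\begin{equation}\label{monic}
\Q_I(z)=x_I^z\,\big(z^{m_I}\cdot1+\text{lower powers of }z\big).
\end{equation}

Next fix $a$ and $w$, and let $C(z)=[\Q_a(w),\Q_a(z)]$. For the full set and
the trivial module the $\Lb$-operator is the scalar $z$, so \eqref{det} reads
\begin{equation}\label{wronsk}
\det\big\Vert\Q_i(z+\rho_j)\big\Vert_{1\le i,j\le n}
=\Delta\,x_1^z\cdots x_n^z\,z^L,\qquad \rho_j=\tfrac{n+1}2-j.
\end{equation}
The operator $\Q_a(w)$ commutes with the right hand side and with all rows
except possibly the $a$-th. Hence the determinant vanishes when the $a$-th row
is replaced by $C(z+\rho_j)$. Suppose that for some occupation numbers
$C(z)=x_a^z(C_0z^d+\text{lower powers})$ with $C_0\neq0$. By \eqref{monic} the
vanishing determinant is then $x_1^z\cdots x_n^z$ times a polynomial in $z$
with leading coefficient $C_0\det\Vert x_i^{\rho_j}\Vert=C_0\Delta\neq0$. This
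is a contradiction, so $C=0$. Thus all the $\Q_a(z)$ commute, and by (i) and
(ii) so do all $\X_I^+$ and $\X_I$. The Hamiltonian is, as usual, a
logarithmic derivative of $\T_{(1,0,\dots,0)}$, see \eqref{logder}. This
proves (iii).

Finally take $\Lambda=0$ in \eqref{det}. Both sides are antisymmetric in
$a_1,\dots,a_p$, so the formula holds for any ordering of the set, if
$\Delta_I$ is formed in that order. Apply it to the sequence
$(a,a_1,\dots,a_p,b)$. For a square matrix with commuting entries, the
Desnanot-Jacobi identity says
\[
D\,D_{\rm centre}=D_{\rm NW}D_{\rm SE}-D_{\rm NE}D_{\rm SW}.
\]
Here $D$ is the determinant, $D_{\rm centre}$ omits the first and last rows
and columns, and the other four are the corner minors of size one less than
$D$. By \eqref{det} these four are
\begin{align*}
D_{\rm NW}&=\Delta_{(a,I)}\Q_{I\cup a}(z+\half),&
D_{\rm NE}&=\Delta_{(a,I)}\Q_{I\cup a}(z-\half),\\
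D_{\rm SW}&=\Delta_{(I,b)}\Q_{I\cup b}(z+\half),&
D_{\rm SE}&=\Delta_{(I,b)}\Q_{I\cup b}(z-\half).
\end{align*}
Since $\Delta_{(a,I,b)}\Delta_I=\Delta_{ab}\Delta_{(a,I)}\Delta_{(I,b)}$, we
obtain \eqref{hirota}. The main result is proved.

\section{Bethe Equations}
\label{sec:bethe}

The passage to the Bethe equations is the standard one. On a joint
eigenvector, \eqref{monic} shows that $\Q_I(z)$ has an eigenvalue
${\rm Q}_I(z)=x_I^z\prod_{k=1}^{m_I}(z-z^I_k)$. Let $r$ be a zero of
${\rm Q}_{I\cup a}$. At $z=r\pm\half$ the relation \eqref{hirota} becomes
\begin{equation}
\Delta_{ab}\,{\rm Q}_{I\cup a\cup b}(r\pm\half)\,{\rm Q}_I(r\pm\half)
=\pm\,{\rm Q}_{I\cup a}(r\pm1)\,{\rm Q}_{I\cup b}(r).
\end{equation}
Eliminate ${\rm Q}_{I\cup b}(r)$. For each of the $n!$ chains
$\varnothing=I_0\subset I_1\subset\dots\subset I_n$ with $|I_k|=k$, and each
zero $r$ of ${\rm Q}_{I_k}$ with $0<k<n$, this gives
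\begin{equation}
{\rm Q}_{I_{k-1}}(r-\half)\,{\rm Q}_{I_k}(r+1)\,{\rm Q}_{I_{k+1}}(r-\half)
=-\,{\rm Q}_{I_{k-1}}(r+\half)\,{\rm Q}_{I_k}(r-1)\,{\rm Q}_{I_{k+1}}(r+\half).
\end{equation}
These are the nested Bethe equations with denominators cleared. The energy is
given in Appendix~\ref{app:energy}.

\section{Conclusions and Outlook}

The transfer matrices of \cite{BFLMS} are the images of characters under the
maps $\nabla_I^L$. The multiplicativity of these maps takes the place of the
factorization of $\Lb$-operators, and their linearity takes the place of the
BGG resolution. Commutativity follows from the quantum Wronskian
\eqref{wronsk}. Since only $\ch W$ enters \eqref{single}, one never has to ask
whether a given module is a Verma module, its dual or a Fock space
realization, and special weights need no separate treatment.

The argument relies on the $\Lb$-operators being of first order in $z$. It
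would be interesting to know whether there is a similar recursion for the
supersymmetric chains, or for the orthogonal and symplectic chains of
\cite{FKT}.

\appendix

\section{Fusion of the \texorpdfstring{$\Lb$}{L}-operators}
\label{app:fusion}

In \cite{BFLMS} the relation \eqref{fact} is derived from an identity between
$\Lb$-operators. We have not used that identity. For completeness we show that
it too follows from \eqref{comm} and \eqref{G}, without computing the
Holstein-Primakoff generators. The notation is that of Section~\ref{sec:rec}.

Let $N=\sum_{a,b}\og_{ab}e_{ab}$, so that $N^2=0$ and $G=P_{I\cup J}(1+N)$. As
the entries of $N$ are central, $\widetilde\LL(z)=(zG+\LL)(1-N)$ solves
\eqref{ybe}, with leading coefficient $P_{I\cup J}$. Multiplying $\Lb_J$ by
$1-N$ just replaces each $\ob_{ab}$ in it by $\od_{ab}$. So the entries of
$\widetilde\LL$ commute with the $\od_{ba}$ as well as with the $\og_{ab}$.
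Those with an index in $K$ are $\widetilde\LL_{cc'}=\delta_{cc'}$ and
\begin{equation}\label{border}
\widetilde\LL_{ac}=\od_{ac}+\sum_b\od_{ab}\od_{bc},\quad
\widetilde\LL_{bc}=\od_{bc},\quad
\widetilde\LL_{ca}=-\ob_{ca},\quad
\widetilde\LL_{cb}=-\ob_{cb}+\sum_a\ob_{ca}\od_{ab}.
\end{equation}
Take the similarity transformation of \cite{BFLMS},
\begin{equation}
\cS=\exp\sum_{a,b}\od_{ab}\Big(\od_{ba}+\sum_c\od_{bc}\ob_{ca}\Big).
\end{equation}
The oscillators in the exponent commute with each other, so conjugating an
oscillator by $\cS$ adds a single commutator. In this way
$A\mapsto\cS A\cS^{-1}$ sends $\od_{ac},\od_{bc},-\ob_{ca},-\ob_{cb}$ to the
four entries \eqref{border}, sends $-\ob_{ab}$ to $\og_{ab}$, and fixes
$\od_{ba}$ and the $H_k$.

Now compare $\cS^{-1}\widetilde\LL(z)\cS$ with the operator \eqref{lax} for
the set $I\cup J$ and $\J=0$. Both satisfy \eqref{comm} with $G=P_{I\cup J}$,
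and their rows and columns labelled by $K$ agree. Call their difference $Z$.
By \eqref{comm} the commutators of any entry with these rows and columns are
the same for both, so $Z$ commutes with the oscillators $(a,c)$ and $(b,c)$.
Subtracting the two copies of \eqref{comm} then shows that
$\mathbf J_{ji}=Z_{ij}$, $i,j\in I\cup J$, obey the $\gl(|I|+|J|)$ relations.
They commute with the oscillators $(b,a)$ too, so they contain only the
oscillators $(a,b)$. With these generators in $\Lb_{I\cup J}$ we have the
fusion formula
\begin{equation}\label{fusion}
\Lb_I(z+u)\,\Lb_J(z+v)=\cS\,\Lb_{I\cup J}(z)\,\mathbb G\,\cS^{-1},\qquad
\mathbb G=1-\sum_{a,b}\ob_{ab}\,e_{ab}.
\end{equation}
The diagonal of $\widetilde\LL(0)$ is \eqref{diag} with $\og_{ab}\ob_{ba}$
replaced by $\og_{ab}\od_{ba}$, because $\LL_{ba}=\od_{ba}-\ob_{ba}$. Since
$\cS^{-1}(\og_{ab}\od_{ba}+\half)\cS=-\oh_{ba}$, we get
\begin{equation}\label{fusedcartan}
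\mathbf J_{aa}=u+\J_{aa}-\sum_b\oh_{ab},\qquad
\mathbf J_{bb}=v+\J_{bb}+\sum_a\oh_{ab}.
\end{equation}

Finally iterate \eqref{fusion}, attaching one factor at a time on the left.
The earlier $\cS$'s commute with the new factor, and the earlier $\mathbb G$'s
commute with the new $\cS$. The result is
\begin{equation}
\Lb_{\{a_1\}}(z+\lambda'_1)\cdots\Lb_{\{a_p\}}(z+\lambda'_p)
=\cS_I\,\Lb_I(z)\,\mathbb G_I\,\cS_I^{-1},
\end{equation}
where $\cS_I$ and $\mathbb G_I$ are the accumulated products. Here $\gl(p)$
acts on the Fock space of the oscillators $(a_i,a_j)$, $i<j$. By
\eqref{fusedcartan} this space has the character of $\pi_\Lambda^+$, and its
vacuum is a highest weight vector of weight $\Lambda$. For $p=n$ this is the
partonic factorization of \cite{BFLMS}.

\section{Energy Formula}
\label{app:energy}

We recall the standard derivation, with $L\ge2$ and $\sum_a\Phi_a=0$. Let
$\Box=(1,0,\dots,0)$ and $\mathcal D={\rm diag}(x_1,\dots,x_n)$. Then
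$\T_\Box(z)=\Tr_0\,\mathcal D_0(z+\mathbf P_{0L})\cdots(z+\mathbf P_{01})$, and
$\T_\Box(0)=\mathbf P_{L,L-1}\cdots\mathbf P_{L1}\mathcal D_L$ is invertible.
Omitting the factor $\mathbf P_{0l}$ from the trace multiplies $\T_\Box(0)$ on
the right by $\mathbf P_{l,l-1}$ if $l>1$, and by
$\mathcal D_L^{-1}\mathbf P_{L1}\mathcal D_L$ if $l=1$. These are the terms of
\eqref{ham}, so
\begin{equation}\label{logder}
\mathbf H=2L-2\,\T_\Box(0)^{-1}\,\T_\Box'(0).
\end{equation}

Let $|I|=n-1$, and consider the matrix $\Q_i(z+\frac{n+1}2-j)$ with columns
$j=0,\dots,n$. Denote a minor by its list of columns, taking all rows for size
$n$ and the rows in $I$ for size $n-1$. The three-term Pl\"ucker relation
\[
[0,2,\dots,n]\,[1,\dots,n-1]=[0,\dots,n-1]\,[2,\dots,n]
+[1,\dots,n]\,[0,2,\dots,n-1]
\]
becomes, by \eqref{det},
\begin{equation}
\T_\Box(z)\,\Q_I(z+\half)=(z+1)^L\,\Q_I(z-\half)+z^L\,\X_I(z+\half,\Box).
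\end{equation}
The last term is $O(z^2)$. On a joint eigenvector with
${\rm Q}_I(\pm\half)\ne0$, the logarithmic derivative at $z=0$ and
\eqref{logder} give
\begin{equation}
E=2\sum_{k=1}^{m_I}\frac1{\frac14-(z_k^I)^2}\,.
\end{equation}

\begin{thebibliography}{99}

\bibitem{Baxter} R.~J. Baxter, \emph{Partition function of the eight-vertex
lattice model}, Ann. Phys. \textbf{70} (1972) 193.

\bibitem{BLZ} V.~V. Bazhanov, S.~L. Lukyanov and A.~B. Zamolodchikov,
\emph{Integrable structure of conformal field theory III. The Yang-Baxter
relation}, Commun. Math. Phys. \textbf{200} (1999) 297.

\bibitem{BLMS} V.~V. Bazhanov, T.~{\L}ukowski, C.~Meneghelli and
M.~Staudacher, \emph{A shortcut to the Q-operator}, arXiv:1005.3261.

\bibitem{BFLMS} V.~V. Bazhanov, R.~Frassek, T.~{\L}ukowski, C.~Meneghelli and
M.~Staudacher, \emph{Baxter Q-operators and representations of Yangians},
Nucl. Phys. B \textbf{850} (2011) 148, arXiv:1010.3699.

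\bibitem{FKT} R.~Frassek, I.~Karpov and A.~Tsymbaliuk, \emph{Transfer matrices
of rational spin chains via novel BGG-type resolutions}, arXiv:2112.12065.

\bibitem{FLMS} R.~Frassek, T.~{\L}ukowski, C.~Meneghelli and M.~Staudacher,
\emph{Baxter operators and Hamiltonians for ``nearly all'' integrable closed
$\gl(n)$ spin chains}, arXiv:1112.3600.

\bibitem{DM} S.~E. Derkachov and A.~N. Manashov, \emph{Factorization of
R-matrix and Baxter Q-operators for generic sl(N) spin chains},
arXiv:0809.2050; \emph{Noncompact sl(N) spin chains: BGG-resolution,
Q-operators and alternating sum representation for finite dimensional transfer
matrices}, arXiv:1008.4734.

\bibitem{KV} V.~Kazakov and P.~Vieira, \emph{From characters to quantum
(super)spin chains via fusion}, JHEP \textbf{10} (2008) 050, arXiv:0711.2470.

\bibitem{KLT} V.~Kazakov, S.~Leurent and Z.~Tsuboi, \emph{Baxter's Q-operators
and operatorial B\"acklund flow for quantum (super)-spin chains},
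arXiv:1010.4022.

\bibitem{AKLTZ} A.~Alexandrov, V.~Kazakov, S.~Leurent, Z.~Tsuboi and
A.~Zabrodin, \emph{Classical tau-function for quantum spin chains},
arXiv:1112.3310.

\bibitem{Tsuboi} Z.~Tsuboi, \emph{Baxter Q-operators from a Schwinger-Boson
construction of the master T-operator and the mKP hierarchy}, Nucl. Phys. B
\textbf{1033} (2026) 117716, arXiv:2607.17642.

\bibitem{FH} E.~Frenkel and D.~Hernandez, \emph{Baxter's relations and spectra
of quantum integrable models}, Duke Math. J. \textbf{164} (2015) 2407.

\bibitem{FZ} G.~Felder and H.~Zhang, \emph{Baxter operators and asymptotic
representations}, arXiv:1611.00628.

\bibitem{Gaudin} M.~Gaudin, \emph{Une d\'emonstration simplifi\'ee du
th\'eor\`eme de Wick en m\'ecanique statistique}, Nucl. Phys. \textbf{15}
(1960) 89.

\bibitem{EV} P.~Etingof and A.~Varchenko, \emph{Traces of intertwiners for
quantum groups and difference equations, I}, arXiv:math/9907181.

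\end{thebibliography}
\end{document}
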